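\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\para}[1]{\par\smallskip\noindent(#1)\ }

\title[Harish-Chandra modules for EALAs]{Harish-Chandra Modules for Extended Affine Lie Algebras}
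\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible modules with finite-dimensional weight spaces and non-trivial action of the core over an arbitrary extended affine Lie algebra. Integrability is not assumed, and there is no restriction on the nullity, the Lie torus, the derivations or the level. Apart from three families which occur only over irrational quantum tori, every such module is obtained from a module for a finite-dimensional reductive Lie algebra by forming a jet module and inducing. For the Hamiltonian extended affine Lie algebra in at least four variables, the level is always zero.\\\\
{\bf 2020 MSC:} Primary: 17B67; Secondary: 17B10, 17B65, 17B70.\\
{\bf KEY WORDS:} extended affine Lie algebras, Harish-Chandra modules, jet modules, triangular decomposition, quantum tori, Hamiltonian algebra.
\end{abstract}
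\maketitle

\section{Introduction}
In this paper we classify the irreducible Harish-Chandra modules, that is, weight modules with finite-dimensional weight spaces, on which the core of an extended affine Lie algebra (EALA) acts non-trivially. In nullity $0$ the classification is due to Fernando \cite{F} and Mathieu \cite{M2}. For nullity $1$ see \cite{FT,DG,HL}. In higher nullity, most known classifications assume integrability and treat one family of algebras at a time: toroidal EALAs \cite{CLT,ESB}, the Hamiltonian EALAs of Eswara Rao \cite{E2} and their twisted forms \cite{TCB}, and EALAs of nullity $2$ over irrational quantum tori (see \cite{HZ}). Pal \cite{P} allows arbitrary derivations over an untwisted multiloop algebra, under the stronger condition that the degree derivations alone have finite-dimensional eigenspaces. He obtains a classification in nullity $2$ and a partial description beyond it, and he points to the arbitrary derivation algebra as the main obstacle.

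Our main result is Theorem \ref{main}. It holds for every EALA and does not assume integrability. It says that an irreducible Harish-Chandra module is induced, along a suitable triangular decomposition, from an irreducible summand of a jet module. The fibre of this jet module is a module for a finite-dimensional reductive Lie algebra, so it appears in Mathieu's list. We determine exactly which fibres occur. The only other modules are three explicit families for $\mathfrak{sl}_m(\CC_q)$. The jet structure is extracted from the real root vectors, which is why no knowledge of the derivation algebra is needed. If the core acts trivially we have a module for a graded Lie algebra of vector fields. We do not classify those, and Remark \ref{exotic} shows that in general they do not follow the same pattern.

The paper is arranged as follows. Section \ref{S2} collects the structure theory. In Section \ref{S3} we construct the modules, state the theorem and decide when the weight spaces are finite-dimensional. In Section \ref{S4} we find the triangular decomposition. The highest weight space is determined in Section \ref{S5}, and in Section \ref{S6} for the remaining quantum case. Section \ref{S7} applies the theorem to the Hamiltonian and contact EALAs of \cite{E2}. Two growth estimates are proved in the Appendix.

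\section{Extended affine Lie algebras and triangular decompositions}\label{S2}
In this section we fix notation and prove two lemmas on the structure of EALAs.

\para{2.1} The base field is $\CC$. Let $\Lambda=\ZZ^N$ with $N\geqslant1$, let $|\cdot|$ be the maximum norm and put $B_k=\{r\in\Lambda : |r|\leqslant k\}$. A subset of a lattice $G$ is \emph{syndetic} if it meets every translate of some finite set. A function from $G$ to a finite-dimensional space is an \emph{exp-polynomial} if its translates span a finite-dimensional space. Equivalently, it is a finite sum of characters with polynomial coefficients, and these coefficients are unique. A non-zero exp-polynomial has syndetic support, since finitely many evaluations separate the span of its translates.

We often use two standard facts. A derivation of a commutative algebra preserves the nilradical and kills the idempotents. A derivation of a finite-dimensional associative algebra preserves the radical and kills the central idempotents.

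\para{2.2} EALAs are understood in the sense of \cite{N2}, so they are tame. By Neher's theorem \cite[Theorem 5.15]{N2}, an EALA of nullity $N$ has the form
\[
\cE=L\oplus\cZ\oplus\cD .
\]
Here $L$ is a centreless Lie torus with invariant form $(\cdot|\cdot)$. It is graded by $Q=\ZZ\Delta\oplus\Lambda$, where $\Delta$ is a finite irreducible root system. Its centroid is $\CC[\Gamma]=\bigoplus_{r\in\Gamma}\CC t^r$ for a subgroup $\Gamma\subseteq\Lambda$. The space $\cD$ is a graded Lie algebra spanned by derivations $D(u,r)=\sum u_it^rd_i$ with $r\in\Gamma$ and $(u,r)=0$, and $\cZ$ is its graded dual. Let $K(u,r)\in\cZ_r$ be the functional $D(v,-r)\mapsto(u,v)$, and put $K(u,r)=0$ for $r\notin\Gamma$. Note that $K(r,r)=0$. For $x\in L_{a+r}$ and $y\in L_{b+s}$, where $a,b\in\ZZ\Delta$, we have
\begin{gather*}
[x,y]=[x,y]_L+(x|t^{-r-s}y)K(r,r+s),\qquad [D(u,r'),y]=(u,s)t^{r'}y,\\
[D(u,r),K(v,s)]=(u,s)K(v,r+s)+(u,v)K(r,r+s).
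\end{gather*}
The bracket of $\cD$ is modified by a cocycle with values in $\cZ$, whose form plays no role here.

The \emph{core} is the ideal $\cL=L\oplus\cZ$, and $\cZ$ is its centre. The Cartan subalgebra is $H=\cE_0=\fh\oplus\cZ_0\oplus\cD_0$, and $Q$ embeds in $H^*$. The roots in $\Delta+\Lambda$ are called \emph{real}. Their root spaces are one-dimensional, consist of ad-nilpotent elements, lie in $\mathfrak{sl}_2$-subalgebras and generate $\cL$. The \emph{level} of an irreducible weight module is the character by which $\cZ_0$ acts.

\para{2.3} There are two kinds of Lie tori (\cite{ABFP,N1}; see also \cite[Section 2]{P}).

In the \emph{multiloop case}, $\Gamma$ has finite index in $\Lambda$ and $L=\bigoplus_{\alpha\in Q}\fg_{\alpha+\Gamma}\otimes t^\alpha$ for a $Q/\Gamma$-grading of a finite-dimensional simple Lie algebra $\fg$.

In the \emph{quantum case}, $\Gamma$ has infinite index and $L=\mathfrak{sl}_m(\CC_q)$ with $m\geqslant2$. Here $\CC_q=\bigoplus_{r\in\Lambda}\CC t^r$ is a quantum torus with centre $\CC[\Gamma]$, and $E_{ij}t^r$ has degree $\epsilon_i-\epsilon_j+r$. We have $E_{ii}t^r\in L$ for $r\notin\Gamma$.

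In both cases there is a constant $d$ with $\dim\cE_\alpha\leqslant d$ for all $\alpha$.

\para{2.4} Call a subgroup $G\subseteq\Lambda$ \emph{commutative} if $G\subseteq\Gamma$ in the multiloop case, and if the $t^\gamma$, $\gamma\in G$, commute in the quantum case. We then scale the monomials so that $t^\gamma t^{\gamma'}=t^{\gamma+\gamma'}$ on $G+\Gamma$. In the multiloop case $yt^\gamma$ means $t^\gamma y$. Let $e,f$ be the root vectors of the $\mathfrak{sl}_2$-triple of a real root. For $\gamma\in G$ put $e_\gamma=t^\gamma e$, $f_\gamma=ft^\gamma$ and $h_\gamma=[e_\gamma,f]$. Modulo $\cZ$ these elements span $\mathfrak{sl}_2\otimes\CC[G]$, and
\[
[h_\gamma,h_{\gamma'}]=2(e|f)K(\gamma,\gamma+\gamma'),\qquad (e|f)\neq0. \tag*{(2.4)(1)}
\]
For $r\in\Lambda$ write $\cL[r]=\bigoplus_{a\in\Delta\cup\{0\}}\cL_{a+r}$.

\begin{lmma}\label{gen}
There is an integer $p$ such that the following hold for all $r,s\in\Lambda$.
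\begin{enumerate}
\item $\cL_s=\sum_{\nu\in\Delta+B_p}[\cL_{r+\nu},\cL_{s-r-\nu}]$.
\item $\cL[r+s]=\sum_{b\in B_p}[\cL[r+b],\cL[s-b]]$.
\end{enumerate}
\end{lmma}

\begin{proof}
Since the real root vectors generate $\cL$, the space $\cL_s$ is spanned by brackets $[x,y]$ of two of them. Consider $[t^\gamma x,\,y(t^\gamma)^{-1}]$ as a function of $\gamma$, on $\Gamma$ in the multiloop case and on $\Lambda$ in the quantum case. It is either affine, or a constant vector plus a character times a constant vector. So all its values lie in the span of those at $\gamma_0,\gamma_0+b_1,\dots,\gamma_0+b_N$, where $\gamma_0$ is arbitrary and the $b_i$ form a fixed basis of the lattice. This proves (1), and also (2) for the component $\cL_{r+s}$.

A real root vector in $\cL[r+s]$ is the bracket of another one with $t^\gamma h$, where $h\in\fh$ and $\gamma\in\Gamma$ is close to $r$. In the quantum case we use instead $E_{ii}t^r$ if $r\notin\Gamma$, and $(E_{ii}-E_{jj})t^r$ if $r\in\Gamma$.
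\end{proof}

\para{2.5} Let $\eta:Q\to\ZZ$ be a homomorphism, possibly zero. It defines a grading $\cE=\bigoplus\cE^k$ and a triangular decomposition $\cE=\cE^-\oplus\cE^0\oplus\cE^+$. Let $X$ be a weight module for $\cE^0$ with weights in one coset of $\ker\eta$. Let $\cE^+$ act on it by zero, induce to $\cE$, and divide by the largest submodule which meets $X$ trivially. We denote the result by $V(X)$. It is irreducible if $X$ is.

Put $\Lambda'=\Lambda\cap\ker\eta$. The \emph{layers} of a weight module $V$ are the spaces $V\langle\lambda\rangle=\bigoplus_{s\in\Lambda'}V_{\lambda+s}$. A layer is \emph{bounded} if its weight spaces have bounded dimension. By (2.2), the space
\[
\cZ'=\operatorname{span}\{K(r,s) : r,s\in\Lambda'\}
\]
is an ideal of $\cE^0$.

\para{2.6} We call $\eta$ \emph{regular} if $\Lambda'$ has a commutative subgroup of finite index. In the multiloop case every $\eta$ is regular, and we put $G=\Gamma\cap\Lambda'$. In the quantum case we let $G$ be the set of degrees of the central monomials of $\bigoplus_{s\in\Lambda'}\CC t^s$. For regular $\eta$, the group $G$ is commutative, contains $\Gamma\cap\Lambda'$ and has finite index in $\Lambda'$. Put $R=\CC[G]$.

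For regular $\eta$, the algebra $L^0$ is the direct sum of its centre and $\fm=[L^0,L^0]$. Moreover $\fm$ is a perfect Lie algebra over $R$, finitely generated as a module, with semisimple fibres. Indeed, in the multiloop case $L^0$ is a multiloop algebra of $\sum_{\eta(\alpha)=0}\fg_{\alpha+\Gamma}$, which is reductive as the fixed algebra of a diagonalizable group. In the quantum case, conjugation by a diagonal matrix of monomials turns $M_m(\CC_q)^0$ into a product of matrix algebras over $\bigoplus_{s\in\Lambda'}\CC t^s$, and we let $R$ act through this identification. The ideal $\fm_1\subseteq\fm$ generated by the real root vectors has the same properties as $\fm$.

Let $x\in L\langle\alpha\rangle$ and $y,y'\in L\langle-\alpha\rangle$ be root vectors, where $\alpha$ is any real root. A direct computation gives, for $\gamma,\gamma'\in G$,
\[
\begin{aligned}
[t^\gamma x,yt^{\gamma'}]&\equiv[t^{\gamma+\gamma'}x,y]\pmod{\cZ'},\\
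[[t^\gamma x,y],y't^{\gamma'}]&=[[x,y],y']\,t^{\gamma+\gamma'}.
\end{aligned} \tag*{(2.6)(1)}
\]

\begin{lmma}\label{split}
The central extension $\cL^0/\cZ'\to L^0$ splits. Hence for regular $\eta$ we have $\cL^0/\cZ'=\fm\oplus\fz$, where $\fz$ is the centre, and both summands are ideals of $\cE^0/\cZ'$.
\end{lmma}

\begin{proof}
For $s\in\Lambda'$ there is $\kappa_s$ with $K(r,s)\equiv\eta(r)\kappa_s$ modulo $\cZ'$ for all $r\in\Lambda$. Choose $h\in\fh$ with $a(h)=\eta(a)$ for $a\in\Delta$. Send $x\in L_s$ to $x-(h|t^{-s}x)\kappa_s$ if $s\in\Gamma\cap\Lambda'$, and fix the other root vectors of $L^0$. If $x\in L^0_{a+r}$ and $[x,y]$ has degree $s$, then $(h|t^{-s}[x,y]_L)=-\eta(r)(x|t^{-s}y)$. So this map is a homomorphism.
\end{proof}

\section{Jet modules and the main theorem}\label{S3}
In this section we construct the modules. Except in (3.4), $\eta$ is regular.

\para{3.1} For $x\in\cE^0$ define $\theta_x:\Lambda'\to\CC$, linearly in $x$, by $\theta_x=0$ for $x\in\cL^0$ and $\theta_x(s)=(u,s)$ for $x=D(u,r)$. Let $G_0\subseteq\Lambda'$ be a subgroup of finite index which contains the degree of every root vector $x$ with $\theta_x\neq0$. A \emph{jet module over $G_0$} is a weight module for $\cE^0$ with an associative unital action of $\CC[G_0]$ such that
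\[
[x,t^s]=\theta_x(s)\,t^{\alpha+s}\qquad(x\in\cE^0_\alpha,\ s\in G_0). \tag*{(3.1)(1)}
\]
If $Y$ is one, then $\CC[\Lambda']\otimes_{\CC[G_0]}Y$ is a jet module over $\Lambda'$ which contains $Y$.

\para{3.2} We pass to the fibre as in \cite{E1}. Fix a projection $Q\to\Lambda'$, written $\alpha\mapsto\alpha'$. Let $\fe$ be the vector space $\cE^0$ with the Lie bracket
\[
[x,y]_*=[x,y]-\theta_x(\beta')y+\theta_y(\alpha')x\qquad(x\in\cE^0_\alpha,\ y\in\cE^0_\beta).
\]
This is the relation satisfied by the operators $t^{-\alpha'}x$. The algebra $\fe$ has finitely many $H$-weights, and $\cL^0$ is an ideal with unchanged bracket. For a weight module $(M,\rho)$ of $\fe$, let $J(M)=\CC[\Lambda']\otimes M$ with
\[
x(t^s\otimes w)=t^{s+\alpha'}\otimes(\theta_x(s)+\rho(x))w\qquad(x\in\cE^0_\alpha). \tag*{(3.2)(1)}
\]
Every jet module $Y$ over $\Lambda'$ with weights in $\lambda+\ker\eta$ has this form, with $M=\bigoplus_{\alpha'=0}Y_{\lambda+\alpha}$.

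\para{3.3} An irreducible weight module $M$ for $\fe$ with finite-dimensional weight spaces is called \emph{cuspidal} if $\rho(\cL^0)\neq0$ and every real root vector of $\cE^0$ acts injectively, hence bijectively. If $\cE^0$ has no real roots, then $M$ is finite-dimensional.

For $k>0$, call $y\in\cE^{-k}$ \emph{null} if
\[
\rho([x_1,[x_2,\dots,[x_n,y]\dots]])=0
\]
for all $x_i\in\cE^{k_i}$ with $k_i>0$ and $\sum k_i=k$. We call $M$ \emph{admissible} if the null vectors have finite codimension in each $\cE^{-k}$.

\para{3.4} In the quantum case we need three more families. Take $\eta(\Lambda)=0$ and $\eta(\epsilon_i-\epsilon_{i+1})=1$. Let $M$ be a finite-dimensional irreducible module for $\cD=\cE/\cL$ with the bracket $[\cdot,\cdot]_*$. Let $z$ be a character of $\Lambda$ such that $z(r)=1$ whenever $\cD_r\neq0$, and let it act on $\CC_q$ by $t^s\mapsto z(s)t^s$. For $(a,b)\in\{(1,0),(0,1),(1,1)\}$, let $X_{a,b}(M,z)=\CC_q\otimes M$. Here $\cZ$ acts by zero, $\cD$ acts by (3.2)(1), and
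\[
\operatorname{diag}(c_1,\dots,c_m)(c\otimes w)=\big(a\,c_1c-b\,c\,z(c_m)\big)\otimes w .
\]
(Monomials are scaled so that $t^rt^s=t^{r+s}$ for $r\in\Gamma$.) This $\cE^0$-module is irreducible, since the non-central monomials generate $\CC_q$. It is the top of the $\cE$-module $(\CC^m)^{\otimes a}\otimes\CC_q\otimes(\CC^{m*})^{\otimes b}\otimes M$, on which $L$ acts by the same formula with matrix multiplication. So $V(X_{a,b}(M,z))$ is a subquotient of that module and has finite-dimensional weight spaces.

\begin{thm}\label{main}
Let $\cE$ be any EALA of positive nullity. Its irreducible Harish-Chandra modules with non-trivial action of the core are exactly the following.
\begin{enumerate}
\item[(I)] The modules $V(X)$, where $\eta$ is regular, $M$ is an admissible cuspidal module and $X$ is an irreducible summand of $J(M)$.
\item[(II)] In the quantum case, the modules $V(X_{a,b}(M,z))$ of \textup{(3.4)}.
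\end{enumerate}
In \textup{(I)}, the algebra $\fe$ acts on $M$ through a finite-dimensional reductive Lie algebra, and $J(M)$ is a finite direct sum of irreducible modules $t^sX$.
\end{thm}

The list has repetitions, since one module may arise from several $\eta$. In the rest of this section we prove everything except the completeness of the list.

\begin{ppsn}\label{red}
Let $M$ be cuspidal. Then $\rho(\cZ')=0$, we have $\rho(I\fm)=0$ for an ideal $I\subseteq R$ of finite codimension, and $\rho(\fe)$ is a finite-dimensional reductive Lie algebra.
\end{ppsn}

\begin{proof}
Fix a weight $\mu$ of $M$. By (2.4)(1), the abelian ideal $\cZ'$ is spanned by commutators $[h_\gamma,h_{\gamma'}]$ which commute with $h_\gamma$. They are nilpotent on $M_\mu$. So $\cZ'$ kills a non-zero vector, and hence $M$.

Choose real root vectors $x_1,\dots,x_k$ representing all non-zero weights of $\fe$. Then $M=\sum x_1^{n_1}\cdots x_k^{n_k}M_\mu$. So $y\in\fe$ kills $M$ as soon as all $(\ad x_k)^{j_k}\cdots(\ad x_1)^{j_1}y$ kill $M_\mu$. As the $\ad x_i$ are nilpotent, these are finitely many linear conditions. Thus $\rho(\fe)$ is finite-dimensional. The kernel $\mathfrak k$ of $\rho$ on $\fm$ has finite codimension, so $R\mathfrak k\supseteq I\fm$ for some $I$ of finite codimension. Hence $\mathfrak k\supseteq[\fm,\mathfrak k]=[\fm,R\mathfrak k]\supseteq I\fm$.

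Let $(e,h,f)$ be the triple of a real root of $\fm$. The operators $g_b=\rho(e)^{-1}\rho(be)$, $b\in R$, generate a finite-dimensional commutative algebra on $M_\mu$, and $[\rho(ch),g_b]=2(g_{bc}-g_bg_c)$. Derivations of such an algebra take values in the nilradical. So $b\mapsto g_b$ is multiplicative modulo nilpotents, and $g_b$ is nilpotent for $b\in\sqrt I$. All weight spaces of $M$ have the same dimension, so $\rho(be)$ is nilpotent on $M$ for these $b$.

The radical of $\rho(\fm_1)$ is $\rho(\sqrt I\fm_1)$. Suppose it is non-zero, and let $\mathfrak b=\rho((\sqrt I)^k\fm_1)$ be the last non-zero term of its lower central series. This is an abelian ideal of $\rho(\fe)$. By (2.1) the nilpotent operators in $\mathfrak b$ form an ideal of $\rho(\fe)$. That ideal kills a non-zero vector, so it is zero. But it contains the $\rho(be)$ with $b\in(\sqrt I)^k$, and these generate the ideal $\mathfrak b$. This contradiction shows that $\rho(\fm_1)$ is semisimple.

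Thus $\rho(\fe)=\rho(\fm_1)\oplus\mathfrak c$ for an ideal $\mathfrak c$ of weight zero. The ideal $[\mathfrak c,\operatorname{rad}\mathfrak c]$ kills any irreducible $\mathfrak c$-submodule of $M_\mu$. So it is zero, and $\mathfrak c$ is reductive.
\end{proof}

In particular $M$ has finite-dimensional weight spaces for a Cartan subalgebra of $\rho(\fe)$ containing $\rho(H)$, and it is one of the modules classified in \cite{F,M2}.

\para{3.5} We say that a cuspidal module satisfies $(*)$ if there are $\tau\in\Lambda'$ and elements $x_\gamma\in\cL_{\tau+\gamma}$, $\gamma\in G$, such that $\rho(x_\gamma)$ is a non-zero exp-polynomial in $\gamma$.

\begin{lmma}\label{expo}
Let $M$ be cuspidal.
\begin{enumerate}
\item For $x\in\fm$, the function $\rho(t^\gamma x)$ is an exp-polynomial.
\item Let $M$ be admissible, let $\alpha$ be a real root with $\eta(\alpha)>0$, and let $x\in L\langle\alpha\rangle$ and $y\in L\langle-\alpha\rangle$ be root vectors. Then $\rho([t^\gamma x,y])$ is an exp-polynomial.
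\item If $\rho(\fm)\neq0$, or if $M$ is admissible, then $M$ satisfies $(*)$.
\end{enumerate}
\end{lmma}

\begin{proof}
Part (1) follows from $\rho(I\fm)=0$. By (2.6)(1), the translates of the function in (2) are $\rho([t^\gamma x,yt^{\gamma'}])$. They span a finite-dimensional space by admissibility. If $\rho(\fm)\neq0$, then $\rho(x)\neq0$ for some $x\in\fm$ of degree in $\Lambda'$, and (1) gives $(*)$. If $\rho(\fm)=0$, then $\cE^0$ has no real roots, and $(*)$ follows from (2) and Lemma \ref{gen}(1).
\end{proof}

\begin{ppsn}\label{cr}
Let $M$ be cuspidal and satisfy $(*)$. There is a subgroup $G_1\subseteq\Lambda'$ of finite index such that $\CC[G_1]$ preserves every $\cE^0$-submodule of $J(M)$. The module $J(M)$ has an irreducible submodule, and for any such $X$ it is a finite direct sum of irreducible submodules $t^sX$.
\end{ppsn}

\begin{proof}
Choose $\mu$ such that some $\rho(x_\gamma)$ is non-zero on $M_\mu$. Let $U_0$ be the part of $U(\cL^0)$ with degrees in $\Lambda'$, and let $S$ be its image in $\End M_\mu$. The space $M_\mu$ is irreducible under $S$ together with $\rho(\cD\cap\cE^0)$, and the latter normalizes $S$. By (2.1), $S$ is a full matrix algebra.

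Let $c$ be a multilinear central polynomial of $S$ \cite{Ra}, so that $c$ takes scalar values, not all zero. Since $S$ is simple, there are homogeneous $u,u',u_2,u_3,\ldots\in U_0$ such that $c(ux_\gamma u',u_2,u_3,\dots)$ acts on $M_\mu$ by a scalar $\phi(\gamma)$ which is a non-zero exp-polynomial. On the layer $\CC[\Lambda']\otimes M_\mu$ this element acts as $\phi(\gamma)t^{s+\gamma}$ for a fixed $s$. The real root vectors are bijective on every submodule, so every submodule is generated over $\cL^0$ by its part in this layer. Hence $t^{s+\gamma}$ preserves all submodules whenever $\phi(\gamma)\neq0$.

Let $G_1$ be the monoid of all $r\in\Lambda'$ such that $t^r$ preserves all submodules. It is syndetic, so it lies in no half-space and is a subgroup of finite index. It follows that $J(M)$ has finite length. By (3.1)(1), $G_1$ contains the degree of every root vector $x$ with $\theta_x\neq0$. Therefore each $t^s$, $s\in\Lambda'$, permutes the submodules. If $X$ is irreducible, then $\sum_st^sX$ is a non-zero jet submodule, so it equals $J(M)$.
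\end{proof}

The next criterion is in the spirit of \cite{KR,BZ}.

\begin{ppsn}\label{crit}
Let $M$ be cuspidal and satisfy $(*)$, and let $X\subseteq J(M)$ be irreducible. Then $V(X)$ has finite-dimensional weight spaces if and only if $M$ is admissible.
\end{ppsn}

\begin{proof}
Write $J=J(M)$ and note that $V(X)$ is a summand of $V(J)$. Fix $k>0$. For $y\in\cE^{-k}_\beta$ put $\widetilde y=y\,t^{-\beta'}:J\to V(J)$, and extend this linearly to $\cE^{-k}$. Let $x_i\in\cE^+$ be root vectors of degrees $\alpha_i$ with $\sum\eta(\alpha_i)=k$, and put $\widehat y=[x_1,\dots,[x_n,y]\dots]$. Then
\[
x_1\cdots x_n\,\widetilde y(t^s\otimes w)=t^{s+\sum\alpha_i'}\otimes\big(\theta_{\widehat y}(s-\beta')+\rho(\widehat y)\big)w .
\]
The scalar $\theta_{\widehat y}(s-\beta')$ is zero for $y\in\cL$. For $y=D(u,\beta)$ it is linear in $u$ and polynomial of degree at most $k+1$ in $\beta$. So all these scalars, regarded as linear functionals of $y\in\cE^{-k}$, vanish on a single subspace $F$ of finite codimension. A vector of degree $-k$ in $V(J)$ is zero if and only if all products $x_1\cdots x_n$ kill it. Thus, for $y\in F$,
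\[
\widetilde y(t^s\otimes w)=0\iff\rho(\widehat y)w=0\text{ for all choices of the }x_i. \tag*{(3.6)}
\]

Suppose $M$ is admissible. By (3.6) the maps $\widetilde y$ form a finite-dimensional space. So for each $k$ there are finitely many root vectors $y_{k,j}$ with $\cE^{-k}J=\sum_jy_{k,j}J$. Given a product of elements of $\cE^-$ applied to $J$, we rewrite the last factor in this way and move it to the front. Induction on the length shows that $V(J)$ is spanned by the monomials in the $y_{k,j}$ applied to $J$. There are finitely many monomials of each degree, so the weight spaces are finite-dimensional.

Conversely, suppose the weight spaces of $V(X)$ are finite-dimensional. Let $t^s\otimes w\in X$ be a weight vector. The roots of $\cE^{-k}$ lie in finitely many cosets $\beta_0+G_1$. If all components of $y$ have degree in one such coset, then $\widetilde y(t^{s+\beta_0'}\otimes w)$ lies in a fixed weight space of $V(X)$, by Proposition \ref{cr}. By (3.6), we get $\rho(\widehat y)w=0$ for all $x_i$ and all $y$ in a subspace of finite codimension in $\cE^{-k}$. The vectors $w$ span $M$. Since $\rho(\fe)$ is finite-dimensional, finitely many of them suffice to detect whether $\rho(\widehat y)=0$. So $M$ is admissible.
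\end{proof}

\section{Existence of a highest weight space}\label{S4}
From now until the end of Section \ref{S6}, $V$ is an irreducible Harish-Chandra module with $\cL V\neq0$. Its restricted dual $V^*$ has the same properties. The first proposition refines a counting argument familiar from the Virasoro algebra \cite{M1} and its higher rank analogues (compare \cite{P}). The point is to apply it to $V$ and $V^*$ together.

\para{4.1} Put $\Sigma=(\Delta\cup\{0\})+B_{2p+1}$ and $n(\lambda)=d\sum_{\nu\in\Sigma}\dim V_{\lambda+\nu}$.

\begin{ppsn}\label{half}
There is a homomorphism $\xi:\Lambda\to\RR$, possibly zero, such that the following hold for every $\lambda\in H^*$.
\begin{enumerate}
\item[(a)] $\dim V_{\lambda+s}\leqslant n(\lambda)$ for all $s\in\Lambda$ with $\xi(s)\geqslant0$.
\item[(b)] $\xi$ is bounded above on $\{s\in\Lambda : V_{\lambda+s}\neq0\}$.
\end{enumerate}
\end{ppsn}

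\begin{proof}
For $\omega\in\RR^N$, consider the vectors $v$ for which there is $\varepsilon>0$ such that $\cL[r]v=0$ whenever $|r-c\omega|<\varepsilon c$ for some $c\geqslant1/\varepsilon$. Since $\cL$ is an ideal, they form a submodule. Let $\Omega(V)$ be the set of $\omega$ for which this submodule is $V$. It is an open cone, it is convex by Lemma \ref{gen}(2), and it does not contain $0$.

Suppose $v\neq0$ is killed by $\cL[r+b]$ for all $b\in B_{2p+1}$. By Lemma \ref{gen}(2) and induction on $k$, it is killed by $\cL[kr+b]$ for all $b\in B_{2p+k}$. Hence $r\in\Omega(V)$. So for $r\in\Lambda\setminus\Omega(V)$ the map
\[
V_{\lambda-r}\longrightarrow\bigoplus_{\nu\in\Sigma}\Hom(\cL_{r+\nu},V_{\lambda+\nu}) \tag*{(4.2)}
\]
is injective. The same applies to $V^*$. Putting $\Omega=\Omega(V)\cap-\Omega(V^*)$, we obtain
\[
\dim V_{\lambda-r}\leqslant n(\lambda)\quad\text{for }r\in\Lambda\setminus\Omega. \tag*{(4.3)}
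\]
If $\Omega$ is empty, take $\xi=0$. Otherwise choose a linear form $\xi$ which is positive on $\Omega$. Then (a) follows from (4.3).

To prove (b), pick $r\in\Omega\cap\Lambda$. For large $k$ the spaces $\cL_{-kr+\nu}$, $\nu\in\Sigma$, kill the finite-dimensional subspace $\bigoplus_{\nu\in\Sigma}(V_{\lambda+\nu})^*$ of $V^*$. So the map (4.2), with $-kr$ in place of $r$, is zero. It is also injective, because $-kr\notin\Omega(V)$. Thus $V_{\lambda+kr}=0$ for large $k$. As $\lambda$ was arbitrary, $n(\lambda+kr)=0$ for some $k$. By (4.3), the weights in $\lambda+\Lambda$ lie in $\lambda+kr-\Omega$, and (b) follows.
\end{proof}

\begin{lmma}
The subgroup $\xi(\Lambda)\subseteq\RR$ is cyclic.
\end{lmma}

\begin{proof}
Suppose it is dense. Fix a real root $\alpha$ and a weight $\lambda$ with $\cE_\alpha V_\lambda\neq0$. By (a), the numbers $\dim V_{\lambda+j\alpha+s}$ with $|j|\leqslant2$ and $\xi(s)\geqslant-1$ are bounded. Given $k$, choose $\gamma$ with $\ZZ\gamma$ commutative and $0<\xi(\gamma)<1/(k+2)$. By (b) we may apply Lemma \ref{growth} to the elements $e_{n\gamma},f_{n\gamma},h_{n\gamma}$ and to $W_{j,l}=V_{\lambda+j\alpha+l\gamma}$. It shows that one of the above numbers exceeds $k/2$. For large $k$ this is a contradiction.
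\end{proof}

We now use the cone of injective roots, following Fernando \cite{F}.

\begin{thm}\label{top}
There are a homomorphism $\eta:Q\to\ZZ$ with $\Lambda'=\ker\xi$ and an irreducible $\cE^0$-module $X$ such that $V\cong V(X)$. All layers of $V$ are bounded, the real root vectors of $\cE^0$ act bijectively on $X$, and $\cL^0X\neq0$.
\end{thm}

\begin{proof}
Put $\Lambda'=\ker\xi$ and $\overline Q=Q/\Lambda'$. The layers are bounded by (a). Let $\delta$ be the generator of $\Lambda/\Lambda'$ with $\xi(\delta)>0$, or $\delta=0$ if $\xi=0$. Call a root $\alpha$ \emph{finite} if, for each $\lambda$, we have $V\langle\lambda+k\alpha\rangle=0$ for large $k$. By (b), roots in $\Lambda$ with $\xi>0$ are finite.

A real root vector $e\in\cE_\alpha$ is ad-nilpotent, so it acts on $V$ either injectively or locally nilpotently. In the second case $V_{\lambda+k\alpha}=0$ for large $k$. Otherwise there would be vectors $v_k\in V_{\lambda+k\alpha}$ killed by $e$ for arbitrarily large $k$, and then $f^kv_k\in V_\lambda$ would satisfy $e^kf^kv_k\neq0$ for arbitrarily large $k$. Hence $n(\lambda+k\alpha)=0$ for large $k$, and $\alpha$ is finite by (a). So every real root is injective or finite.

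Let $C\subseteq\overline Q\otimes\RR$ be the convex cone generated by $-\delta$ and the injective roots. By (b) it is finitely generated, and $\delta\notin C$ unless $\delta=0$. The face $C_0=C\cap-C$ is therefore generated, as a cone, by injective roots. So a real root in $C_0$ is not finite, and must be injective.

The linear forms which vanish on $C_0$ and are negative on $C\setminus C_0$ make up a non-empty open subset of $C_0^\perp$. They are positive on $\delta$ if $\delta\neq0$, so near any one of them only finitely many images of roots can vanish. We can therefore choose such a form $\eta$ which is integral and vanishes on no root outside $C_0$. Then $\Lambda\cap\ker\eta=\Lambda'$, the real roots of $\cE^0$ are injective, and all roots of $\cE^+$ are finite.

Let $v$ be a weight vector. By (b), $\cE^kv=0$ for large $k$, and the remaining roots of $\cE^+$ have finitely many images in $\overline Q$. By the PBW theorem, $U(\cE^+)v$ meets only finitely many layers. Hence $X=\{w\in V : \cE^+w=0\}$ is non-zero. The PBW theorem now shows that $X$ is irreducible and $V\cong V(X)$. If $\cL^0X=0$, then $V(X)$ could be constructed over $\cE/\cL$, contrary to $\cL V\neq0$.
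\end{proof}

\section{The highest weight space in the regular case}\label{S5}
In this section $V=V(X)$ has the properties listed in Theorem \ref{top}. The first two lemmas do not require $\eta$ to be regular. All $\cL^0$-submodules are taken to be $H$-stable.

\begin{lmma}\label{filt}
As an $\cL^0$-module, $X$ has a finite filtration in which each quotient is irreducible or has zero action.
\end{lmma}

\begin{proof}
Suppose $\cE^0$ has real roots. They generate a subgroup of finite index in the group generated by all roots of $\cE^0$, and their root vectors are bijective on every submodule. So submodules are determined by finitely many weight spaces, and $X$ has finite length.

Otherwise $X$ lies in a single layer $V\langle\lambda\rangle$. Let $n$ be the rank of $\Lambda'$ and put $\Pi_k=\lambda+(\Lambda'\cap B_k)+\Delta+B_p$. The layers are bounded, so $\sum_{\mu\in\Pi_k}\dim V_\mu=O(k^n)$. Let $Y''\subseteq Y'$ be submodules of $X$ such that $\cL^0$ acts non-trivially on $Y'/Y''$. This quotient is the top of $W=U(\cL)Y'/U(\cL)Y''$. Choose a vector $w\in Y'/Y''$ of weight $\mu$ and $s\in\Lambda'$ with $\cL_sw\neq0$. By Lemma \ref{gen}(1), for every $r\in\Lambda'$ there is $\nu\in\Delta+B_p$ such that $\mu+r+\nu$ or $\mu+s-r-\nu$ is a weight of $W$. Each weight arises from at most $2\,\#(\Delta+B_p)$ values of $r$. So for large $k$ the module $W$ has at least $\varepsilon k^n$ weights in $\Pi_k$, where $\varepsilon>0$ does not depend on $W$.

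It follows that the number of quotients with non-zero action in a chain of submodules is bounded. Take a chain from $0$ to $X$ for which this number is maximal, and let $Y$ be one of these quotients. Let $Y_1\subseteq Y$ be the space of invariants. By maximality, every submodule properly containing $Y_1$ contains $\cL^0Y$. So $0\subseteq Y_1\subseteq Y_1+\cL^0Y\subseteq Y$ is a filtration of the required kind.
\end{proof}

\begin{lmma}\label{centre}
$\cZ'X=0$.
\end{lmma}

\begin{proof}
By Lemma \ref{filt}, $X$ has an irreducible $\cL^0$-submodule $Y$, possibly one-dimensional. As $\cZ'$ is an ideal, it is enough to show that $\cZ'Y=0$. Every homogeneous element of $\cZ\cap\cE^0$ is zero or bijective on $Y$. Let $G_0$ be generated by the degrees of the bijective ones.

Suppose $z=K(\gamma,\tau)$ is bijective, with $\gamma,\tau\in\Lambda'$. Replacing $\gamma$ by a multiple, we may assume that $\ZZ\gamma+\ZZ\tau$ is commutative. By (2.4)(1), for $k\geqslant1$ the operators $h_{k\gamma}$ and $z^{-1}h_{\tau-k\gamma}$ on $Y$ have a non-zero scalar commutator. If some $k\gamma$ lies in $G_0$, we multiply them by central units to make both of degree zero. Taking the trace on a weight space then gives a contradiction. If no $k\gamma$ lies in $G_0$, the pairs for $k=1$ and $k=2$ commute with each other. Then $\bigoplus_jY_{\mu+j\gamma}$, for a weight $\mu$ of $Y$, is a module of at most linear growth over the second Weyl algebra. This contradicts Bernstein's inequality.
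\end{proof}

For the rest of this section $\eta$ is regular. By Lemmas \ref{split} and \ref{centre}, the algebra $\fm\oplus\fz$ acts on $X$.

\begin{lmma}\label{embed}
Suppose $X$ embeds in a jet module with finite-dimensional weight spaces. Then $X$ embeds in $J(M)$ for some cuspidal $M$.
\end{lmma}

\begin{proof}
By (3.1) we may take a jet module over $\Lambda'$, and then replace it by $\CC[\Lambda']X=J(M')$. Choose a submodule $M''\subseteq M'$ maximal with $J(M'')\cap X=0$. Then $M=M'/M''$ is irreducible and $X$ embeds in $J(M)$. The real root vectors are not locally nilpotent on $M$, so they are injective.
\end{proof}

The next proof uses a variant of the cover of Billig and Futorny \cite{BF}.

\begin{ppsn}\label{real}
If $\cE^0$ has real roots, then $X$ embeds in $J(M)$ for a cuspidal $M$ satisfying $(*)$.
\end{ppsn}

\begin{proof}
Let $\cE^0$ act on $\Hom(\fm_1,X)$ in the usual way, and let $R$ act by $(b\phi)(x)=\phi(bx)$. Relation (3.1)(1) holds. The map $v\mapsto(x\mapsto xv)$ embeds $X$ in this module, and $\widehat X=RX$ is a jet module over $G$. By Lemmas \ref{embed} and \ref{expo}(3), it is enough to show that $\widehat X$ has finite-dimensional weight spaces.

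The $R$-module $\fm_1$ is generated by finitely many real root vectors $x_i$ and their brackets $[x_j,x_i]$. So $\phi\in\widehat X$ is determined by the restrictions of $\phi$ and of the $x_j\phi$ to the spaces $Rx_i$. We are reduced to the following.

\textbf{Claim.} Let $(e,h,f)$ be the triple of a real root $\alpha$ of $\fm$, and fix $\lambda$. The maps $b\mapsto(t^\gamma be)v$ on $R$, for $\gamma\in G$ and $v\in X_{\lambda-\gamma}$, span a finite-dimensional space.

Let $\mathcal G$ be the commutative algebra generated by the operators $t^\gamma e$ and their inverses on $\bigoplus_{\nu\in\ZZ\alpha+G}X_{\lambda+\nu}$. It has a unit in every degree, so its part of degree zero embeds in $\End X_\lambda$. Thus $\mathcal G$ is finitely generated with finite-dimensional components, and its derivations of degree zero form a finite-dimensional space. Put $g_\gamma=(t^\gamma e)e^{-1}$. Then $\partial_\gamma=g_\gamma^{-1}\ad(t^\gamma h)$ is such a derivation, and
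\[
2(t^\gamma be)v=\partial_\gamma(be)\,g_\gamma v,\qquad g_\gamma v\in X_\lambda .
\]
This proves the claim.
\end{proof}

\begin{ppsn}\label{noreal}
If $\cE^0$ has no real roots, then $X$ again embeds in $J(M)$ for a cuspidal $M$ satisfying $(*)$.
\end{ppsn}

\begin{proof}
Let $\mathcal B$ be the commutative algebra of operators on $X$ generated by $\fz$. It commutes with $\cL^0$ and is normalized by $\cE^0$. So a homogeneous $b\in\mathcal B$ is injective or locally nilpotent on $X$, and likewise on $X^*$. If $b$ is non-zero on one quotient of the filtration in Lemma \ref{filt}, it is bijective there, and hence bijective on $X$. The remaining homogeneous elements span a nilpotent ideal, which is the nilradical of $\mathcal B$. By (2.1) and the irreducibility of $X$, this ideal is zero.

Thus all non-zero homogeneous elements of $\mathcal B$ are bijective. Two of the same degree are proportional, since their ratio has an eigenvalue. Adjoining inverses, we get an action of a group algebra $\bigoplus_{s\in G_0}\CC T^s$ on $X$, where $G_0\subseteq\Lambda'$. It commutes with $\cL^0$ and is normalized by $\cE^0$.

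\textbf{Case 1.} There are root vectors $x\in L\langle\alpha\rangle$ and $y\in L\langle-\alpha\rangle$, with $\alpha$ real and $\eta(\alpha)>0$, such that the elements $H_\gamma=[t^\gamma x,y]$, $\gamma\in G$, act by elements of $\mathcal B$, not all zero.

We may assume that $H_0$ acts non-trivially. Let $\tau$ be its degree. Write $H_\gamma=\psi(\gamma)T^{\tau+\gamma}$ on $X$, where $\psi(\gamma)=0$ for $\gamma\notin G_0$. Put $x_\gamma=t^\gamma x$ and $y_\gamma=yt^\gamma$. For a weight vector $0\neq v\in X$, formula (2.6)(1) gives
\[
x_{-\gamma'}x_{\gamma'}y_\gamma y_{-\gamma}v=\big(H_{\gamma-\gamma'}H_{\gamma'-\gamma}+H_{\gamma+\gamma'}H_{-\gamma-\gamma'}+[x,[H_0,y]]\big)v .
\]
Suppose $G_0$ has infinite index in $\Lambda'$, and choose $0\neq\gamma_0\in G$ with $\ZZ\gamma_0\cap G_0=0$. For $\gamma=i\gamma_0$ and $\gamma'=j\gamma_0$ with $i,j\geqslant1$, the right side is $\delta_{ij}H_0^2v$ plus a vector independent of $i$ and $j$. Then the vectors $y_{i\gamma_0}y_{-i\gamma_0}v$, which have the same weight, span an infinite-dimensional space. Hence $G_0$ has finite index.

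Let $\gamma$ run through a coset $\gamma_1+(G\cap G_0)$. The vectors $y_\gamma T^{\gamma_1-\gamma}v$ lie in one weight space. Applying $x_{\gamma'}$, we see that every linear relation among them also holds among the functions $\gamma'\mapsto\psi(\gamma+\gamma')$. So $\psi$ is an exp-polynomial. After multiplying the $T^s$ by a character, we may assume that the trivial character occurs in $\psi$, with polynomial coefficient $P\neq0$.

Let $D=D(u,r)\in\cE^0$. It acts on the group algebra by a derivation of degree $r$. So $[D,T^s]=\theta'(s)T^{s+r}$ for a linear form $\theta'$, which is zero if $r\notin G_0$. On the other hand $[D,H_\gamma]=\theta_D(\tau+\gamma)H_{\gamma+r}$ on $X$. Therefore
\[
\theta_D(\tau+\gamma)\psi(\gamma+r)=\theta'(\tau+\gamma)\psi(\gamma)\qquad(\gamma\in G).
\]
The same identity holds with $P$ in place of $\psi$, and its terms of highest degree give $\theta'=\theta_D$. So $X$ is itself a jet module over $G_0$. The module $M$ given by Lemma \ref{embed} has $\rho(H_\gamma)=\psi(\gamma)$, so it satisfies $(*)$.

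\textbf{Case 2.} There is no such pair.

By Lemma \ref{gen}(1) there is a real root $\alpha$ with $\eta(\alpha)>0$ such that $[L\langle\alpha\rangle,L\langle-\alpha\rangle]$ acts non-trivially on $X$. In particular $\fm X\neq0$, since otherwise we would be in Case 1. Put $F=L\langle-\alpha\rangle$ and $Y=FX\subseteq V$, so that $Y\neq0$. The elements $h_\gamma$ attached to $\alpha$ lie in $\fz$. As we are not in Case 1, they kill $X$. Hence $-\frac12h_\gamma$ acts on $Y$ by $yv\mapsto(yt^\gamma)v$, and this makes $Y$ a jet module over $G$. The space $F$ is also a jet module over $G$, finitely generated over $R$. So $\Hom_R(F,Y)$ is a jet module with finite-dimensional weight spaces, and $v\mapsto(y\mapsto yv)$ embeds $X$ in it. Now apply Lemmas \ref{embed} and \ref{expo}(3).
\end{proof}

By Proposition \ref{crit}, the module $M$ in Propositions \ref{real} and \ref{noreal} is admissible. We have proved the following.

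\begin{thm}\label{typeI}
If the homomorphism $\eta$ of Theorem \ref{top} is regular, then $V$ is of type \textup{(I)}.
\end{thm}

\section{The quantum torus case}\label{S6}
In this section $\eta$ is not regular, so $L=\mathfrak{sl}_m(\CC_q)$. We prove that $V$ is of type (II).

\para{6.1} Call a monomial $x\in\CC_q$ \emph{generic} if no positive power of it is central. Equivalently, $xy=\zeta yx$ for some monomial $y$ and some $\zeta$ which is not a root of unity. For such a pair let $\cA$ be the algebra generated by $x^{\pm1}$ and $y^{\pm1}$. Its non-constant monomials are not central. The algebra $S^k=(\cA^{\otimes k})^{S_k}$ is generated by the power sums $p(c)=\sum1\otimes\cdots\otimes c\otimes\cdots\otimes1$.

\begin{ppsn}\label{cube}
Every real root vector $e$ satisfies $e^3V=0$.
\end{ppsn}

\begin{proof}
Since $\eta$ is not regular, we can choose $x,y$ in (6.1) so that their degrees generate a subgroup $\Lambda_2\subseteq\Lambda'$. Let $e=E_{ij}u$ have degree $\alpha$. Define $e^{(3)}(c_1\otimes c_2\otimes c_3)=\prod_l(E_{ij}c_lu)\in U(\cE)$. For $F\in S^3$ and a non-constant monomial $c\in\cA$ we have
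\[
[E_{ii}c,e^{(3)}(F)]=e^{(3)}(p(c)F),\qquad [E_{jj}u^{-1}cu,e^{(3)}(F)]=-e^{(3)}(Fp(c)).
\]
Fix $\lambda$. Let $W$ be the span of the functionals $F\mapsto\phi(e^{(3)}(F)v)$ on $S^3$, where $v\in V_{\lambda+s}$, $\phi\in(V_{\lambda+3\alpha+s'})^*$ and $s,s'\in\Lambda_2$. The formulas show that $W$ is an $S^3$-bimodule, and that each $p(c)$ changes $(s,s')$ by a bounded amount. The layers of $V$ are bounded, so $W$ has Gelfand--Kirillov dimension at most $4$. Since $\cA^{\rm op}\cong\cA$, the algebra $S^3\otimes(S^3)^{\rm op}$ is the fixed ring of a finite group acting on $\cA^{\otimes6}$. Lemma \ref{bern} gives $W=0$. Now take $F=1$.
\end{proof}

\para{6.2} Thus $V$ is integrable, and $|\lambda(\alpha^\vee)|\leqslant2$ for all weights $\lambda$ and real roots $\alpha$. Since $(\alpha+s)^\vee=\alpha^\vee+(e|f)K(s,0)$, the level is zero. Choose $\lambda$ and $\alpha$ with $\lambda(\alpha^\vee)\neq0$. By reflection, $\lambda-\lambda(\alpha^\vee)(\alpha+s)$ is a weight for every $s\in\Lambda$. So $\xi=0$ by Proposition \ref{half}(b).

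As $V$ has finitely many $\fh$-weights, the conclusion of Theorem \ref{top} also holds for the homomorphism $\eta$ of (3.4). We use this $\eta$ from now on. By Lemma \ref{centre}, $\cZ$ kills $X$ and hence $V$. The space $X$ is the $\fh$-weight space of $V$ for a dominant weight $\lambda\neq0$ with $\lambda(E_{11}-E_{mm})\leqslant2$.

For a non-central monomial $c$, let $\ell_i(c)$ be the operator $E_{ii}c$ on $X$. If $\ell_i$ vanishes on one such monomial, it vanishes on all of them. Indeed, its kernel is an ideal, the ideal generated by $c$ contains every monomial not commuting with $c$, and any two non-central monomials both fail to commute with a third.

\para{6.3} We recall a result on Weyl modules \cite{CFK}. Let $A$ be a Laurent polynomial ring. In an integrable $\mathfrak{sl}_2\otimes A$-module, consider the vectors of weight $k$ which are killed by $e\otimes A$. On this space $U(h\otimes A)$ acts through $(A^{\otimes k})^{S_k}$, with $h\otimes c$ acting as $p(c)$.

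For a generic $x$ put $\Psi_i(u)=\exp\big(-\sum_{n>0}\ell_i(x^n)u^n/n\big)$. For $N=2$, the next lemma is proved in \cite{HZ} by means of results of Miki, and the same idempotents are used there.

\begin{lmma}\label{ab}
We have $\ell_i=0$ for $1<i<m$, and $\lambda=a\epsilon_1-b\epsilon_m$ with $a,b\in\{0,1\}$. For every generic $x$, the series $\Psi_1$ and $\Psi_m^{-1}$ are polynomials of degrees $a$ and $b$ with invertible leading coefficients.
\end{lmma}

\begin{proof}
Take $x,y,\zeta$ as in (6.1). Let $i<j$ and $k=\lambda(E_{ii}-E_{jj})$. Apply (6.3) with $A=\CC[x^{\pm1}]$ and $e=E_{ij}y^l$. It shows that, for every $l\in\ZZ$, the series $\Psi_i(u)\Psi_j(\zeta^lu)^{-1}$ is a polynomial of degree $k$ with invertible leading coefficient. Write $\Psi_i=\sum P_au^a$ and $\Psi_j^{-1}=\sum P'_bu^b$. Varying $l$, we get $P_aP'_b=0$ for $a+b>k$. So the operators $P_aP'_{k-a}$ are mutually orthogonal, and their sum is invertible. Hence $X=\bigoplus X_a$, where on $X_a$ the series $\Psi_i$ and $\Psi_j^{-1}$ are polynomials of degrees $a$ and $k-a$ with invertible leading coefficients.

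The space $\bigoplus_{a'\leqslant a}X_{a'}$ equals both $\bigcap_{a'>a}\ker P_{a'}$ and $\sum_{b\geqslant k-a}P'_bX$. The algebra $L^0$ is spanned by elements commuting with $\Psi_i$ or with $\Psi_j$, so it preserves this space. The projections onto the $X_a$ lie in the commutative algebra generated by $(\sum P_aP'_{k-a})^{-1}$ and all $\ell_i(x^nc),\ell_j(x^nc)$ with $n\neq0$ and $c$ central. Since $\cD$ normalizes this algebra, it commutes with the projections. By irreducibility, $X=X_a$ for a single $a$.

For $1<i<m$, both $\Psi_i$ and $\Psi_i^{-1}$ are now polynomials with invertible leading coefficients. So $\Psi_i=1$, and $\ell_i=0$ by (6.2). It follows that $\lambda=a\epsilon_1-b\epsilon_m$, where $a=\deg\Psi_1$, $b=\deg\Psi_m^{-1}$ and $a+b\leqslant2$.

Suppose $a=2$. Then $b=0$ and $\ell_m=0$. Let $X^-$ be the $\fh$-weight space of weight $2\epsilon_m$. By the reflection in $\epsilon_1-\epsilon_m$, each $E_{11}c$ with $c$ a non-central monomial kills $X^-$. Define $f^{(2)}(c_1\otimes c_2)=(E_{m1}c_1)(E_{m1}c_2):X\to X^-$. Then $f^{(2)}(1)$ is bijective, and $f^{(2)}(Fp(c))=f^{(2)}(F)\ell_1(c)$ for non-constant monomials $c\in\cA$. So $F\mapsto f^{(2)}(1)^{-1}f^{(2)}(F)$ is a graded action of $S^2$ on $X$, and the part of $S^2$ of degree zero has a non-zero finite-dimensional module. But this part is the fixed ring of an involution of the quantum torus on $x\otimes x^{-1}$ and $y\otimes y^{-1}$, whose parameter is $\zeta^2$. This contradicts Lemma \ref{bern}. In the same way $b\neq2$.

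Finally, $a=0$ if and only if $\ell_1=0$, and similarly for $b$. So $a$ and $b$ do not depend on $x$.
\end{proof}

\begin{thm}\label{typeII}
The module $V$ is of type \textup{(II)}.
\end{thm}

\begin{proof}
Suppose $a=1$. For generic $x$, Lemma \ref{ab} says that $\ell_1(x)$ is invertible and $\ell_1(x)^2=\ell_1(x^2)$. A monomial $c$ not commuting with $x$ has the form $[c',x]$. Bracketing with $\ell_1(c')$ gives $\ell_1(x)\ell_1(c)+\ell_1(c)\ell_1(x)=\ell_1(xc+cx)$. Together with the commutator relation, this yields
\[
\ell_1(x)\ell_1(c)=\ell_1(xc). \tag*{(6.4)}
\]
For any monomial $c$ define $\ell(c)=\ell_1(x)^{-1}\ell_1(xc)$, where $x$ and $xc$ are generic. By (6.4), two choices $x$ and $gx$ give the same result if $g$ is generic and commutes with neither $x$ nor $xc$. Any two choices are related in this way to a third, because the excluded degrees lie in finitely many cosets of subgroups of infinite index. So $\ell$ is well defined. It is multiplicative by its definition, and it extends $\ell_1$ by (6.4).

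Thus $\ell$ is a left action of $\CC_q$. If $b=1$, then $-\ell_m$ extends in the same way to a right action $\ell'$, which commutes with $\ell$. Put $\ell=0$ if $a=0$, and $\ell'=0$ if $b=0$. Both actions are compatible with $\cD$, since this holds on the non-central monomials.

We claim that $\operatorname{diag}(c_1,\dots,c_m)\in L^0$ acts as $\ell(c_1)-\ell'(c_m)$. It remains to check this on $(E_{ii}-E_{jj})c$ with $c$ central. Apply (6.3) with $A=\CC[\Gamma][x^{\pm1}]$. For $k=0,1,2$ respectively we have
\begin{gather*}
p(c)=0,\qquad p(x)p(c)=p(xc),\\
\big(p(x)^2-p(x^2)\big)p(c)=2p(x)p(xc)-2p(x^2c).
\end{gather*}
These identities determine $p(c)$ from the non-central elements, and the claimed action satisfies them. This proves the claim.

Using $\ell$, or $\ell'$ if $a=0$, write $X=\CC_q\otimes M$, where $M$ is a weight space. The operators $t^{-r}D(u,r)$ make $M$ a module for $(\cD,[\cdot,\cdot]_*)$. If $ab=0$, then $M$ is irreducible and $X=X_{a,b}(M,1)$. If $a=b=1$, the operators $g_s=\ell(t^s)^{-1}\ell'(t^s)$ give a representation of $\Lambda$ on $M$, and
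\[
[t^{-r}D(u,r),g_s]=(u,s)(g_r-1)g_s .
\]
By (2.1) and the irreducibility of $X$, the $g_s$ are scalars $z(s)$. The last formula shows that $z(r)=1$ if $\cD_r\neq0$. Hence $M$ is irreducible and $X=X_{1,1}(M,z)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} The listed modules have the stated properties by (3.4), Lemma \ref{expo} and Propositions \ref{red}, \ref{cr} and \ref{crit}. The list is complete by Theorems \ref{top}, \ref{typeI} and \ref{typeII}. \qed

\section{Hamiltonian and contact EALAs}\label{S7}
In this section we return to the algebras of \cite{E2}. We first show that a non-zero level requires many derivations.

\begin{crlre}\label{level}
Suppose that an EALA in the multiloop case has an irreducible Harish-Chandra module of non-zero level. Then there is $0\neq u\in\ZZ^N$ such that $D(u,r)\in\cD$ for all $r$ in a syndetic subset of $\{r\in\Lambda : (u,r)=0\}$.
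\end{crlre}

\begin{proof}
The module is of type (I). Since $\rho(\cZ')=0$, we have $\eta(\Lambda)\neq0$. Write $\eta(r)=(u,r)$ on $\Lambda$, and choose $s\in\Gamma$ with $\eta(s)>0$. Then $\rho(K(s,0))\neq0$. Let $\alpha$ be a real root with $\eta(\alpha)>0$. The elements $h_\gamma$ attached to $\alpha+s$ and to $\alpha$ differ by $(e|f)K(s,\gamma)$. By Lemma \ref{expo}(2), $\rho(K(s,\gamma))$ is an exp-polynomial in $\gamma$, so its support is syndetic. For $\gamma$ in the support we have $K(s,\gamma)\notin\cZ'$. By duality, $D(u,-\gamma)\in\cD$.
\end{proof}

\para{7.1} Let $A=\CC[\Lambda]$ and $L=\fg\otimes A$, and write $x(r)=x\otimes t^r$. For the Hamiltonian EALA $\tau(H_N)$, with $N$ even, $\cD$ is spanned by the degree derivations and the elements $D(\overline r,r)$, where $(\overline r,s)$ is the standard symplectic form. For a given $u\neq0$, the set of $r$ with $D(u,r)\in\cD$ lies on a line. For the contact EALA of \cite[Section 8]{E2}, with $N$ odd, it lies in a plane. Corollary \ref{level} therefore gives the following.

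\begin{crlre}
Every irreducible Harish-Chandra module has level zero over the Hamiltonian EALA in $N\geqslant4$ variables, and over the contact EALA in $N\geqslant5$ variables.
\end{crlre}

In particular, the modules of non-zero level described in \cite[Sections 5 and 6]{E2} never have finite-dimensional weight spaces. We now make Theorem \ref{main} more explicit for $\tau(H_N)$. Part (1) below removes integrability from the level zero theorem of \cite[Section 7]{E2}.

\begin{ppsn}
Let $\cE=\tau(H_N)$ with $N\geqslant4$.
\begin{enumerate}
\item The modules of type \textup{(I)} with $\eta(\Lambda)=0$ are the modules $P\otimes W$. Here $P$ is a non-trivial irreducible Harish-Chandra module for $\fg$, and $W$ is one of the irreducible jet modules for $\cD$ classified in \cite{T}. The element $x(r)$ acts as $x\otimes t^r$, and $\cZ$ acts by zero.
\item Let $\eta(\Lambda)\neq0$. A cuspidal module is admissible if and only if $\rho$ vanishes on $\cZ\cap\cE^0$, the function $\rho(t^rx)$ is an exp-polynomial on $\Lambda'$ for every $x\in L^0$, and $\rho(D(\overline r,r))$ agrees with an exp-polynomial on $\Lambda'\setminus\{0\}$.
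\end{enumerate}
\end{ppsn}

\begin{proof}
(1) Here $\cZ=\cZ'$ and $L^0=\mathfrak l\otimes A$ for a Levi subalgebra $\mathfrak l\subseteq\fg$. We project $Q$ to $\Lambda$ along $\ZZ\Delta$, so that
\[
[D(\overline r,r),x(s)]_*=(\overline r,s)\big(x(r+s)-x(s)\big).
\]
Recall that $\rho(\fe)$ is reductive. If $x$ is central in $\mathfrak l$, it follows that $\rho(x(s))$ is constant for $s\neq0$. It is an exp-polynomial by Lemma \ref{expo}, so it is constant. On $[\mathfrak l,\mathfrak l]\otimes A$, the map $\rho$ is given by evaluation at finitely many points. All vector fields $(t^r-1)D(\overline r,0)$ must vanish at these points, so the only point is $t=1$. Hence $M=M_1\otimes M_2$, where $M_1$ is an $\mathfrak l$-module and $M_2$ is a finite-dimensional module for $(\cD,[\cdot,\cdot]_*)$. Take $W=J(M_2)$, and let $P$ be the irreducible $\fg$-module with top $M_1$. By the density theorem, every module $P\otimes W$ as in the statement is irreducible. In our case its top is $J(M)$, so it equals $V(X)$. Conversely, every $P$ has such a top by \cite{F}.

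(2) Let $M$ be admissible. As in the proof of Corollary \ref{level}, $\rho(K(s,\gamma))$ is an exp-polynomial. It is supported on a line, so it is zero. The condition on $L^0$ follows from Lemma \ref{expo}.

Put $F(r)=\rho(D(\overline r,r))$. Fix $r_0\in\Lambda$ with $\eta(r_0)>0$. By admissibility, the matrix with entries $(\overline r,r+s)F(r+s)$, where $r\in r_0+\Lambda'$ and $s\in-r_0+\Lambda'$, has finite rank. Replace $(r,s)$ by $(r+b,s-b)$ with $b\in\Lambda'$ and subtract. This shows that $(\overline b,\tau)F(\tau)$ is an exp-polynomial in $\tau$. Removing these terms from the matrix, we see that $(\overline r_0,\tau)F(\tau)$ is one too. So $F_i=\tau_iF$ is an exp-polynomial for each coordinate $\tau_i$ on $\Lambda'$. We have $\tau_jF_i=\tau_iF_j$, the rank of $\Lambda'$ is at least $2$, and the exp-polynomials form a free module over the polynomials. Hence $F_i=\tau_iF'$ for a single exp-polynomial $F'$, as required.

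Conversely, the structure constants of $\cE/\cZ$ in the elements $x(r)$ and $D(\overline r,r)$ are polynomial in the degrees. The value $F(0)$ never enters, because $(\overline r,-r)=0$. So under the three conditions, the expressions in (3.3) are exp-polynomials in the degree of $y$, and they lie in a finite-dimensional space depending only on $k$. Thus $M$ is admissible.
\end{proof}

\begin{rmk}\label{exotic}
The hypothesis on the core cannot be dropped, even in Proposition \ref{half}. Take $N=4$ with standard basis $b_1,\dots,b_4$, and put $r_i=b_1+(i!)^2b_2$ for $i\geqslant1$. Let $\cD$ be spanned by the degree derivations, the elements $p_i=t^{r_i}d_3$ and $q_i=t^{b_3-r_i}d_4$, and the elements $z_s=t^{b_3+s}d_4$ with $s\in\ZZ_{\geqslant0}b_1+\ZZ b_2$. The $z_s$ with $s\neq0$ span an ideal. Modulo this ideal $[p_i,q_j]=\delta_{ij}z$, where $z=z_0$.

Let $p_i=u_i$ and $q_i=-z\,\partial/\partial u_i$ act on the span of the symbols $z^j\prod_iu_i^{k_i}$, where $j\in\ZZ$, $k_i\geqslant0$, and $k_i=1$ for almost all $i$. This is an irreducible module with weights $jb_3+\sum(k_i-1)r_i$. Suppose such a weight has first coordinate $c$, and let $n$ be the largest index with $k_n\neq1$. Then its second coordinate has absolute value at least $((n-1)!)^2(n^2-2n-|c|)$. So the weight spaces are finite-dimensional. Their dimensions are unbounded, while any linear form which is bounded above on the weights vanishes on all of them.
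\end{rmk}

\section{Appendix}
In this section we prove the two growth estimates used above. Linear growth along a ray for irreducible affine modules is proved in \cite{HL}. We need a bound which does not depend on the module.

\begin{lmma}\label{growth}
Let $\mathfrak s$ be a perfect central extension of $\mathfrak{sl}_2\otimes\CC[t^{\pm1}]$, in which $e_n,h_n,f_n$ have degrees $(1,n),(0,n),(-1,n)$. Let $W=\bigoplus W_{j,l}$ be a graded module with $\mathfrak sW_{0,0}\neq0$ such that, for each $j$, we have $W_{j,l}=0$ for large $l$. Then for every $k\geqslant0$ there are $j,l$ with $|j|\leqslant2$, $l\geqslant-k-2$ and $\dim W_{j,l}>k/2$.
\end{lmma}

\begin{proof}
Divide $W$ by its invariants. As $\mathfrak s$ is perfect, we may then assume that $W$ has no non-zero invariants and that $W_{0,0}\neq0$. Take $0\neq v\in W_{0,l_0}$ with $l_0\geqslant0$ maximal, so that $h_nv=0$ for $n>0$.

The elements $e_n,f_n$ with $n\geqslant-1$ generate $\mathfrak s$. So by symmetry we may assume that $e_av\neq0$ for some $a\geqslant-1$, and we take $a$ maximal. Similarly $x_be_av\neq0$ for some $x\in\{e,f\}$ and $b\geqslant-1$. Since $h_1$ kills $e_av$, we have $x_ie_av\neq0$ for all $i\leqslant b$.

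Define a linear map on Laurent polynomials by $\Phi(z_1^iz_2^j)=x_ie_jv$. Applying $h_n$ shows that $\ker\Phi$ is stable under multiplication by $z_2^n\pm z_1^n$ for $n>0$, with the plus sign if $x=e$. Using $n=1,2$, we see that it is stable under multiplication by $g=z_1z_2$ if $x=e$, and by $g=z_2(z_1-z_2)$ if $x=f$. Suppose that
\[
P=\sum_{j=0}^nc_jz_1^{b-k+j}z_2^{a-j}\in\ker\Phi,\qquad n\leqslant k/2,\quad c_n\neq0 .
\]
Since $e_jv=0$ for $j>a$, we get $0=\Phi(g^nP)=c_nx_{b-k+2n}e_av$, a contradiction. So the vectors $x_{b-k+j}e_{a-j}v$ with $0\leqslant j\leqslant k/2$ are linearly independent. They lie in one component $W_{j',l}$ with $|j'|\leqslant2$ and $l=l_0+a+b-k$.
\end{proof}

The last lemma is the known Bernstein inequality for quantum tori. We include a proof, which follows Joseph's argument for the Weyl algebra.

\begin{lmma}\label{bern}
Let $\cA$ be the quantum torus on $x,y$ with $xy=\zeta yx$, where $\zeta$ is not a root of unity. Let $S$ be the fixed ring of a finite group of automorphisms of $\cA^{\otimes k}$. Then every non-zero $S$-module $W$ has Gelfand--Kirillov dimension at least $k$.
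\end{lmma}

\begin{proof}
The ring $\cA^{\otimes k}$ is noetherian, so it is a finitely generated right $S$-module \cite{Mo}. By averaging, $S$ is a direct summand of it as a bimodule. Hence $\cA^{\otimes k}\otimes_SW$ is non-zero and grows no faster than $W$. So we may assume that $S=\cA^{\otimes k}$.

Let $F_n$ be the span of the monomials with all exponents in $[-n,n]$, and let $0\neq w\in W$. Take $0\neq c\in F_n$. By the Vandermonde determinant, each monomial occurring in $c$ is a linear combination of conjugates of $c$ by monomials of $F_{2n}$. Monomials are invertible, so $cF_{2n}w\neq0$. Thus $F_n$ embeds in $\Hom(F_{2n}w,F_{3n}w)$, and $\dim F_{3n}w\geqslant(2n+1)^k$.
\end{proof}

\end{document}
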